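\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{No general relativistic limit at the big bang\\ in Brans--Dicke gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anomalous $\omega\to\infty$ limit of Brans--Dicke gravity is currently understood as the imprint of a free scalar field of order $\omega^{-1/2}$ contained in the initial data. We prove that, for almost all Bianchi VIII and IX cosmologies, the anomaly returns after it has been removed from the data. This happens for traceless matter, and it happens for matter with non-zero trace even when the data are exactly those of general relativity. The solutions converge to general relativity on compact time intervals. Their Kasner exponents at the singularity, however, follow a trajectory of a chaotic billiard as functions of $\ln\omega$ and have no limit. We compute the limiting distribution of the exponents, which is independent of the data and of the matter. At the singularity the anomalous term supplies, on average, exactly one half of the Friedmann constraint.
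\end{abstract}

\section{Introduction}

In Brans--Dicke (BD) theory \cite{BD} gravity is described by a metric and a scalar $\phi$, which obey
\be\label{BD}
G_{\mu\nu}=\frac{8\pi}{\phi}T_{\mu\nu}+A_{\mu\nu}
+\frac{\nabla_\mu\nabla_\nu\phi-g_{\mu\nu}\Box\phi}{\phi}\;,\qquad
\Box\phi=\frac{8\pi T}{2\omega+3}\;,
\ee
where $T$ is the trace of $T_{\mu\nu}$ and
\be
A_{\mu\nu}=\frac{\omega}{\phi^2}\Big(\nabla_\mu\phi\nabla_\nu\phi-\frac12 g_{\mu\nu}\nabla^\alpha\phi\nabla_\alpha\phi\Big)\;.
\ee
According to the textbook argument \cite{Weinberg}, $\phi=\phi_0+O(1/\omega)$ for large $\omega$, so that $A_{\mu\nu}$ disappears and general relativity (GR) is recovered.

Many exact solutions behave instead as $\phi=\phi_0+O(1/\sqrt\omega)$ and retain the term $A_{\mu\nu}$. Banerjee and Sen \cite{BS} related this anomaly to the condition $T=0$. Faraoni \cite{Faraoni} explained it by a conformal symmetry and concluded that solutions with $T=0$ generically fail to reduce to GR. No measure or topology was attached to the word ``generically''.

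Later work changed the picture. Bhadra and Nandi \cite{BN} pointed out that $T=0$ does not force the anomalous rate. Chauvineau \cite{Chauvineau} and Faraoni and C\^ot\'e \cite{FC} identified the limit as GR with an additional massless scalar, and Nguyen and Chauvineau \cite{NC} showed that this remnant scalar can also be present when $T\ne0$. In all these works the remnant is a free field, which is there because the family of solutions was chosen to contain it. One therefore expects GR to be recovered once the remnant is excluded from the initial data.

We show that this expectation fails near the big bang, in the most general diagonal homogeneous cosmologies, those of Bianchi types VIII and IX. We take data for which $\phi=1+O(1/\omega)$, or for which $\phi\to1$ at any other power faster than $\omega^{-1/2}$. For Lebesgue almost all such data, the Kasner exponents $p=(p_1,p_2,p_3)$ at the singularity satisfy
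\be\label{main}
p(\omega)=\Gamma(m\ln\omega+s_0)+o(1)\qquad(\omega\to\infty)\;.
\ee
Here $m>0$ is explicit and $\Gamma$ is a trajectory of the billiard in an ideal hyperbolic triangle (Theorem \ref{t1}). The exponents have no limit, and they become distributed according to
\be\label{law}
d\mathsf P=\frac{dp_1\,dp_2}{2\pi\,(p_1p_2+p_2p_3+p_3p_1)^{3/2}}\;,\qquad p_i\ge0\;,\quad \sum_i p_i=1
\ee
(Theorem \ref{t2}). For this class of spacetimes, the conclusion of Ref.~\cite{Faraoni} thus becomes a theorem with a precise notion of genericity. It is also strengthened in three ways: no anomaly is assumed in the data, $T$ need not vanish, and the distribution of the coefficient of $\omega^{-1/2}$ is determined.

Several ingredients are known. The oscillatory singularity of GR is due to Belinskii, Khalatnikov and Lifshitz \cite{BKL} and Misner \cite{Misner}. Its approximation by a hyperbolic billiard is due to Chitre and Misner \cite{Chitre,DHN}, and the invariant measure of that billiard has long been used in the statistics of the vacuum oscillations \cite{KM}. A massless scalar of fixed strength ends the oscillations \cite{BK}, as Ringstr\"om proved for a stiff fluid \cite{Ringstrom}. The closest work is that of Berger \cite{Berger}, who observed numerically that a solution with a weak scalar tracks the vacuum solution before coming to rest in a final Kasner state. To our knowledge, the behavior of that state as the scalar is switched off has not been determined before. We borrow from Brehm \cite{Brehm} the idea of discarding exceptional solutions by estimating their phase space volume. B\'eguin and Dutilleul \cite{BeDu} proved that a set of vacuum solutions of positive measure shadows the Kasner map. We need different estimates and prove them directly.

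Section 2 sets up the equations, and Sec.~3 contains the estimates on the Einstein solutions. Equation (\ref{main}) is proved in Sec.~4 and the law (\ref{law}) in Sec.~5. Section 6 discusses the scope of the results.

The signature is $-+++$, and the speed of light and Newton's constant equal one. The indices $(i,j,l)$ are a permutation of $(1,2,3)$, and $\one=(1,1,1)$. The letters $C,c$ denote positive constants which are independent of $\omega$ and of time, and which may change from line to line.

\section{Brans--Dicke cosmologies and a reflection group}

Consider the metric
\be
ds^2=-dt^2+\sum_i a_i^2(t)\,(\theta^i)^2\;,\qquad d\theta^1=-n_1\,\theta^2\wedge\theta^3\quad\mbox{and cyclically}\;,
\ee
with $(n_i)=(1,1,1)$ in type IX and $(-1,1,1)$ in type VIII. The source is a comoving fluid with density $\rho\ge0$ and pressure $(\gamma-1)\rho$, where $1\le\gamma<2$. Thus $T=(3\gamma-4)\rho$. Let $H_i=\dot a_i/a_i$ and $\Theta=\sum H_i$. The share of the anomalous term in the Friedmann constraint is
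\be
\Omega=\frac{A_{00}}{\Theta^2/3}=\frac{3\omega}{2}\Big(\frac{\dot\phi}{\phi\,\Theta}\Big)^2 .
\ee

Fix the values of $a_1a_2a_3$ and $\rho$ at $t=0$. An {\em Einstein datum} $D$ consists of the two ratios of the $a_i$ and the two independent shears $H_i-\Theta/3$, chosen so that the Einstein constraint has a root $\Theta>0$. These data form an open set ${\cal D}\subset\mathbb R^4$, and ``almost every'' refers to Lebesgue measure on ${\cal D}$.

The BD solution associated with $D$ has the same $a_i$, shears and $\rho$ at $t=0$, and $\phi(0)=1$. Its initial expansion is the root of the BD constraint close to the Einstein value. We treat two cases.
\begin{itemize}
\item[(A)] $T=0$ (vacuum or radiation) and $\dot\phi(0)=\lambda\omega^{-\alpha}$, with $\lambda\neq0$ and $\alpha>1/2$. We put $m=\alpha-1/2$.
\item[(B)] $T\ne0$ and $\dot\phi(0)=0$. We put $m=1/2$.
\end{itemize}
The textbook rate is $\alpha=1$. In case (B) the data are exactly those of GR.

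We pass to the conformal metric $\phi\,g_{\mu\nu}$ by setting
\be
x_i=-\ln(\phi a_i^2)\;,\qquad \psi=\sqrt{2\omega+3}\,\ln\phi\;,\qquad d\tau=-\frac{dt}{\phi\,a_1a_2a_3}\;.
\ee
A prime denotes $d/d\tau$, and $\tau$ increases towards the past. Write
\[
y_i=e^{-x_i},\quad Y=\max_i y_i,\quad v=x',\quad \Pi=\psi',\quad \sigma=\sum x_i,\quad h=\sum v_i .
\]
The standard expression for the Ricci tensor of these metrics \cite{LL} turns Eqs.~(\ref{BD}) into
\begin{gather}
v_i'=y_i^2-(n_jy_j-n_ly_l)^2-\tfrac b2U\;,\qquad \Pi'=-\tfrac\kappa2U\;,\label{eom}\\
Q(v)\equiv v_1v_2+v_2v_3+v_3v_1=V+U+\Pi^2\;,\label{con}
\end{gather}
where
\begin{gather*}
V=\sum_i y_i^2-2\sum_{i<j}n_in_jy_iy_j\;,\qquad
U=32\pi\rho\,\phi\,(a_1a_2a_3)^2=Me^{-b\sigma+\kappa\psi}\;,\\
b=\frac{2-\gamma}{2}\;,\qquad \kappa=\frac{3\gamma-4}{2\sqrt{2\omega+3}}\;.
\end{gather*}
The constant $M\ge0$ and the initial value $\sigma_{\rm in}$ of $\sigma$ are the same for all our data. The Einstein equations are obtained by putting $\psi\equiv0$, in which case $U=U_0\equiv Me^{-b\sigma}$. With $\partial_l=\partial/\partial x_l$, Eq.~(\ref{eom}) implies
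\be\label{taub}
(v_i+v_j)'=\partial_lV-bU\;,\qquad (v_i^2+y_i^2)'=-2v_i\big[(n_jy_j-n_ly_l)^2+\tfrac b2U\big]\;,
\ee
and $h'=-V-\frac32bU$.

Decompose $x=\frac\sigma3\one+\beta$ and $v=\frac h3\one+w$, so that $Q(v)=h^2/3-|w|^2/2$. With $\sigma$ as time, the equations read
\be\label{red}
\frac{d\beta}{d\sigma}=\frac wh\;,\qquad \frac{dw}{d\sigma}=-\frac{\nabla_\beta V}{h}\;,\qquad
h^2=\tfrac32|w|^2+3\,(V+U_0+f)\;,
\ee
where $f=\Pi^2+U-U_0$. The BD and Einstein solutions have the same initial values of $(\beta,w)$, and these values are smooth coordinates on ${\cal D}$. In GR one has $f=0$, and (\ref{red}) is a Hamiltonian system with Hamiltonian $2h/3$. Its flow preserves the measure $d^2\beta\,d^2w$.

\begin{lemma}\label{l1}
The Einstein solution, and the BD solution for large $\omega$, exist for all $\sigma\ge\sigma_{\rm in}$. The function $he^{\sigma/3}$ is non-decreasing, $h^2+12e^{-2\sigma/3}$ is non-increasing, and
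\be\label{apriori}
|w|^2+U+\Pi^2\le Ch^2\le C\;,\qquad V\le \frac{h^2}3\;,\qquad \Big|\frac{dx}{d\sigma}\Big|+\Big|\frac{d\psi}{d\sigma}\Big|\le C\;,
\ee
uniformly on compact subsets of ${\cal D}$. For the BD solution the limit $\ve=\lim_{\sigma\to\infty}|\Pi|$ exists, and there is a constant $c_D>0$ such that
\be\label{eps}
\ve=c_D\,\omega^{-m}(1+o(1))\;,\quad 0\le\ve-|\Pi|\le C\ve e^{-c\sigma}\;,\quad U\le Ce^{-c\sigma}\;,\quad |f|\le C\ve^2 .
\ee
\end{lemma}

\begin{proof}
If the indices are ordered so that $y_1\le y_2\le y_3$, then in both types
\be\label{Vlow}
V\ge(y_3-y_2-y_1)^2-4y_1y_2\;,\qquad y_1\le e^{-\sigma/3}\;,\qquad y_1y_2\le e^{-2\sigma/3}\;.
\ee
The constraint gives $h'+h^2/3=\frac12|w|^2+(1-\frac32b)U+\Pi^2\ge0$. This is the first monotonicity statement, and it gives $h\ge ce^{-\sigma/3}$. The second follows from $dh^2/d\sigma=-2V-3bU\le8e^{-2\sigma/3}$. The constraint and (\ref{Vlow}) then give (\ref{apriori}), and hence global existence.

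In case (A), $U=U_0$ and $\Pi=-\sqrt{2\omega+3}\,e^{-\sigma_{\rm in}/2}\lambda\omega^{-\alpha}$ is constant, so (\ref{eps}) is immediate.

In case (B), for large $\omega$ we have $|\kappa\psi|\le b(\sigma-\sigma_{\rm in})/8$. Therefore $U/h\le C\sqrt U\le Ce^{-7b\sigma/16}$. The function $|\Pi|$ increases to $\ve=\frac12|\kappa|\int_{\sigma_{\rm in}}^\infty (U/h)\,d\sigma$. By continuous dependence and dominated convergence, the integral tends to its positive value on the Einstein solution. This proves the first three relations in (\ref{eps}), and shows that $|\kappa|\le C\ve$. Finally, $1/h\le CU^{-1/2}\le Ce^{9b\sigma/16}$ gives $|\psi|\le C\ve e^{9b\sigma/16}$. Thus $|U-U_0|\le U_0|\kappa\psi|e^{|\kappa\psi|}\le C\ve^2$.
\end{proof}

On a bounded interval of $\sigma$, Eqs.~(\ref{red}) and (\ref{eps}) show that $(x,v)$ differs from its Einstein value by $O(\ve^2)$, and that $\ln\phi=O(\ve/\sqrt\omega)$. Hence {\em on compact time intervals the BD solutions converge to GR and $\Omega\to0$, with $\phi=1+O(\omega^{-\alpha})$ in case (A) and $\phi=1+O(1/\omega)$ in case (B).}

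The behavior at the singularity is governed by the Lorentzian form $Q$. Its bilinear form is $B(u,\tilde u)=\frac12\sum_i u_i(\tilde u_j+\tilde u_l)$. A vector $u$ is future timelike if $Q(u)>0$ and $\sum u_i>0$. The points $[u]=u/\sum u_i$ then form the Klein model of the hyperbolic plane, with
\be\label{cosh}
\cosh\dist([u],[\tilde u])=\frac{Q(u)+Q(\tilde u)-Q(u-\tilde u)}{2\sqrt{Q(u)Q(\tilde u)}}\;.
\ee
The Euclidean distance between two such points is at most a constant times their hyperbolic distance. For $s=u_j+u_l$ one has the identity $Q(u)=s\sum u_i-\frac34s^2-\frac14(u_j-u_l)^2$. Every future timelike vector therefore satisfies
\be\label{pair}
u_j+u_l\ge\frac{Q(u)}{\sum u_i}>0\;,\qquad (u_j-u_l)^2\le4\,(u_j+u_l)\sum u_i\;.
\ee

The linear maps
\be
r_i:\ (u_i,u_j,u_l)\longmapsto(-u_i,\;u_j+2u_i,\;u_l+2u_i)
\ee
preserve $Q$ and the future cone, and have norm less than $4$. They are the reflections in the sides of the ideal triangle $\Delta=\{p_i\ge0\}$, whose area is $\pi$. This triangle is a fundamental domain for the group $W$ that they generate.

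Let $F(u)$ be the unique point of $\Delta$ in the $W$-orbit of $[u]$. The map $F$ does not increase hyperbolic distances. A {\em billiard trajectory} is the image under $F$ of a unit speed geodesic,
\be\label{Gamma}
\Gamma(s)=F(e^sv_*+e^{-s}v_-)\;,
\ee
where $v_*$ and $v_-$ are future null and $B(v_*,v_-)=1/2$. By (\ref{cosh}), a different choice of $v_-$ changes $\Gamma(s)$ by $o(1)$ as $s\to\infty$.

\section{The Einstein solutions near the singularity}

In this section we attach a null vector $v_*$ to almost every Einstein solution. The data range over a compact set $K\subset{\cal D}$. This is no restriction, since countably many such sets cover ${\cal D}$.

Put $\sigma_k=k^4$ and $v^k=v(\sigma_k)$. We call an Einstein solution {\em regular from $k_0$} if the following hold for every $k\ge k_0$:
\begin{itemize}
\item[(R1)] $\sigma^{-3}\le h\le1$ on $[\sigma_k,\sigma_{k+1}]$;
\item[(R2)] $x_i(\sigma_k)\ge k^{5/2}$ and $|v^k_i|\ge k^{-6}$ for $i=1,2,3$;
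\item[(R3)] there is an index $i=i(k)$ such that $x_j,x_l\ge k^3$ on $[\sigma_k,\sigma_{k+1}]$.
\end{itemize}
For a given $k_0$ these conditions define a closed set of data. We always take $k_0$ larger than a constant that depends on $K$.

\begin{lemma}\label{l2}
Almost every Einstein solution is regular from some $k_0$.
\end{lemma}

\begin{proof}
Suppose that a set of states $(\beta,w)$ is given at each of a sequence of times, and that the measures of these sets have a finite sum. Since the flow preserves measure, the Borel--Cantelli lemma shows that almost every solution meets only finitely many of them. We use this repeatedly. Each time, we count only the states that obey the bounds already established.

{\em Lower bounds.} Let $\sigma=n$ be a large integer. Since $V\le C$, Eq.~(\ref{Vlow}) gives $y_3-y_2\le C$. If the smallest coordinate $x_3$ is below $-2\ln n$, it follows that $0\le x_2-x_3\le Ce^{x_3}$. These states have measure at most $Cn^{-2}$.

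In the remaining states $\beta$ lies in a triangle of area $O(n^2)$. Those with $h\le n^{-2}$ have $|w|\le Cn^{-2}$, and so have measure at most $Cn^{-2}$. Lemma \ref{l1} controls the intermediate times. Hence almost every solution satisfies, for large $\sigma$,
\be\label{low}
x_i\ge-L\;,\quad L\equiv3\ln\sigma\;,\qquad h\ge\sigma^{-3}\;.
\ee

{\em An almost monotone quantity.} Let $J=B(x,v)$. By (\ref{con}) and (\ref{taub}),
\[
J'=V+\tfrac12\sum_i x_i\partial_iV+(1-\tfrac b2\sigma)U\;.
\]
The last term is non-positive for large $\sigma$. Order the indices as in (\ref{Vlow}) and put $\varsigma=n_2n_3$. By (\ref{Vlow}) and (\ref{low}), the terms containing $y_1$ are $O(e^{-\sigma/4})$. Up to such terms, $V=(y_2-\varsigma y_3)^2$ and
\[
\tfrac12\sum_i x_i\partial_iV=(y_2\ln y_2-\varsigma y_3\ln y_3)(y_2-\varsigma y_3)\le(1+L)(y_2-\varsigma y_3)^2\;.
\]
For $\varsigma=1$ this inequality is the mean value theorem, and for $\varsigma=-1$ it is immediate. Thus $J'\le(2+L)V+Ce^{-\sigma/5}$.

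The function $(V+4e^{-2\sigma/3})/h$ is non-negative. It is integrable in $\sigma$, because $V/h\le-dh/d\sigma$ and $h\ge\sigma^{-3}$. Consequently $J\le O(\ln\sigma)$ along each solution satisfying (\ref{low}).

Now let $X=x+L\one$ and $\hat v=v+2e^{-\sigma/3}\one$. Then $X_i\ge0$, and $\hat v$ is future timelike by (\ref{con}) and (\ref{Vlow}). For large $\sigma$,
\be\label{Jb}
B(X,\hat v)=\tfrac12\sum_iX_i(\hat v_j+\hat v_l)\le\Lambda\equiv(\ln\sigma)^2\;.
\ee
All three terms of the sum are non-negative by (\ref{pair}).

{\em Decay of $h$.} At $\sigma=2^n$ consider the states that obey (\ref{Jb}) and $\eta\le\sum\hat v_i\le2\eta$, where $\eta\ge\sigma^{-19/20}$. Let $X_1\ge\sigma/3$ be the largest component of $X$. By (\ref{Jb}) and (\ref{pair}),
\[
0\le\hat v_2+\hat v_3\le6\Lambda/\sigma\;,\qquad |\hat v_2-\hat v_3|\le C(\eta\Lambda/\sigma)^{1/2}\;.
\]
Both quantities are $o(\eta)$. Hence $\hat v_1+\hat v_2$ and $\hat v_1+\hat v_3$ exceed $\eta/2$, and (\ref{Jb}) gives $X_2,X_3\le4\Lambda/\eta$. Since also $|w|\le C\eta$, these states have measure at most
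\[
C(\Lambda/\eta)^2\,\eta\,(\eta\Lambda/\sigma)^{1/2}=C\Lambda^{5/2}(\eta\sigma)^{-1/2}\;.
\]
Summing over $\eta=\sigma^{-19/20},\,2\sigma^{-19/20},\,4\sigma^{-19/20},\dots$ gives $C\Lambda^{5/2}\sigma^{-1/40}$, which is summable over $n$. By the monotonicity in Lemma \ref{l1}, almost every solution then obeys $h\le3\sigma^{-19/20}$ for all large $\sigma$. This proves (R1).

{\em The times $\sigma_k$.} At $\sigma=k^4$, the point $\beta$ now lies in a triangle of side $O(k^4)$, and $w$ lies in a disc of radius $O(k^{-19/5})$. The states with some $x_i\le k^{5/2}$ have measure $O(k^{5/2+4-38/5})=O(k^{-11/10})$. The states in which two of the $x_i$ are below $k^3\ln k$ have measure $O(k^{-8/5}\ln^2k)$. Both bounds are summable. The first part of (R2) follows. So does (R3), because $x$ moves by $O(k^3)$ in one step.

When all $x_i\ge k^{5/2}$, the constraint gives
\[
v_i=\sqrt{2/3}\,|w|\,(\tfrac12+\cos\vartheta)+O(e^{-k^{5/2}})\;,
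\]
where $\vartheta$ is a polar angle of $w$. The zeros of $\frac12+\cos\vartheta$ are simple. The states with $|v_i|\le k^{-6}$ therefore have measure $O(k^{8-19/5-6})=O(k^{-9/5})$, which is also summable.
\end{proof}

Consider a regular solution on $[\sigma_k,\sigma_{k+1}]$, and let $i=i(k)$. By (R1), (R3) and (\ref{Vlow}),
\be\label{onewall}
y_j,\;y_l,\;U_0\le e^{-k^3}\;,\qquad Y^2=V+O(e^{-k^3})\;,\qquad Y\le h\;.
\ee
The right hand sides of (\ref{taub}) are then $O(e^{-k^3})$, and the $\tau$-length of the step is bounded by a power of $k$.

Put $R_k=r_i$ if $v_i^k$ and $v_i^{k+1}$ have opposite signs, and $R_k=1$ otherwise. The error $e_k=v^{k+1}-R_kv^k$ has the components
\be\label{ek}
(e_k)_i=\frac{\big[v_i^2+y_i^2\big]_k^{k+1}-\big[y_i^2\big]_k^{k+1}}{v_i^{k+1}+(R_kv^k)_i}\;,\qquad
(e_k)_j=\big[v_i+v_j\big]_k^{k+1}-(e_k)_i\;,
\ee
where the brackets denote increments over the step. The denominator has modulus at least $k^{-6}$. Hence (R2) gives
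\[
|e_k|\le k^Ce^{-2k^{5/2}}\le e^{-k^{5/2}}\;.
\]
The four vectors $v^k,r_1v^k,r_2v^k,r_3v^k$ are at mutual distances at least $2k^{-6}$, so this last bound determines $R_k$ uniquely.

With $W_k=R_{k-1}\cdots R_{k_0}$, define
\be\label{vstar}
v_*=\lim_{k\to\infty}W_k^{-1}v^k=v^{k_0}+\zeta\;,\qquad \zeta=\sum_{k\ge k_0}W_{k+1}^{-1}e_k\;.
\ee
The series converges because $\|W_k^{\pm1}\|\le4^k$, and
\be\label{tail}
|W_kv_*-v^k|\le Ce^{-k^{5/2}}\;.
\ee
Since $Q(v^k)\to0$, the vector $v_*$ is null. By (\ref{tail}) and (R1) it is non-zero and future directed.

Next we show that perturbations grow more slowly than the errors $e_k$ decay. Let
\[
S=\sigma_{k_0}\;,\qquad E(\sigma)=\exp(\sigma^{11/20})\;,\qquad\mbox{so that}\quad E(\sigma_k)=\exp(k^{11/5})\;.
\]

\begin{lemma}\label{l3}
Let $(\beta,w)$ be regular from $k_0$. Let $(\tilde\beta,\tilde w)$ solve (\ref{red}) with $|f|\le d$, and suppose that it lies within a distance $d$ of $(\beta,w)$ at $\sigma=S$. Then
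\[
|\tilde x-x|+|\tilde v-v|\le d\,E(\sigma)
\]
for all $\sigma\ge S$ such that $d\,E(\sigma)^2\le1$.
\end{lemma}

\begin{proof}
Denote differences by $\delta$. We may assume $|\delta\beta|+|\delta w|\le\sigma^{-10}$, because the conclusion improves this bound and a continuity argument applies. Put $\nu=(Y^2+U_0)/h^2$, which is bounded by (\ref{onewall}). The variations of $V$ and $\nabla_\beta V$ are $O(Y^2|\delta\beta|)$. The formula for $h^2$ in (\ref{red}) gives $h/2\le\tilde h\le2h$ and
\[
\frac{|\delta h|}h\le C\Big(\frac{|\delta w|}h+\nu|\delta\beta|+d\sigma^6\Big)\;.
\]
The evolution equations then give
\[
\Big|\frac{d\,\delta\beta}{d\sigma}\Big|\le C\Big(\frac{|\delta w|}h+\nu|\delta\beta|+d\sigma^6\Big)\;,\qquad
\frac1h\Big|\frac{d\,\delta w}{d\sigma}\Big|\le C\nu\Big(\frac{|\delta w|}h+|\delta\beta|+d\sigma^6\Big)\;.
\]
Moreover $|d\ln h/d\sigma|\le C\nu$. The quantity $N=|\delta w|/h+\sigma^{-1/2}|\delta\beta|$ therefore obeys
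\[
\frac{dN}{d\sigma}\le C\big(\sigma^{1/2}\nu+\sigma^{-1/2}\big)N+Cd\sigma^6\;.
\]
By (\ref{onewall}), $\nu=-d\ln h/d\sigma+O(\sigma^6e^{-k^3})$. Hence (R1) implies $\int_S^\sigma\nu\le C\ln\sigma$. Gronwall's inequality gives $N\le Cd\sigma^7\exp(C\sigma^{1/2}\ln\sigma)$, which proves the claim when $k_0$ is large.
\end{proof}

\begin{lemma}\label{l4}
Let $Z$ be a subset of measure zero of the circle of null directions. The data that are regular from $k_0$ and have $[v_*]\in Z$ form a set of measure zero.
\end{lemma}

\begin{proof}
Take two solutions, both regular from $k_0$, whose states at $\sigma=S$ are at a distance $d$ with $0<d\le E(S)^{-2}$. Let $k_1\ge k_0$ be the largest integer with $dE(\sigma_{k_1})^2\le1$.

For $k_0\le k<k_1$, Lemma \ref{l3} shows that the two solutions differ on the $k$th step by at most $dE(\sigma_{k+1})\le\exp(-k^{11/5})$. They therefore have the same $R_k$, and (\ref{ek}) holds for both with the same index $i$. Express the increments of $v_i^2+y_i^2$ and $v_i+v_j$ as integrals of (\ref{taub}). Every term of (\ref{ek}) then contains one of the factors $y_j$, $y_l$, $U_0$, $y_i^2(\sigma_k)$, $y_i^2(\sigma_{k+1})$. Each of these is $O(e^{-2k^{5/2}})$ and has relative variation $O(|\delta x|)$. The other factors, and their Lipschitz constants, are bounded by powers of $k$. Hence
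\[
|\tilde e_k-e_k|\le k^Ce^{-2k^{5/2}}\,d\,E(\sigma_{k+1})\le d\,e^{-k^{5/2}}\;.
\]
The choice of $k_1$ gives $d>\exp(-2(k_1+1)^{11/5})$. For large $k_0$ we conclude that
\[
|\tilde\zeta-\zeta|\le d\sum_{k\ge k_0}4^{k+1}e^{-k^{5/2}}+2\sum_{k\ge k_1}4^{k+1}e^{-k^{5/2}}\le\frac d2\;.
\]
In particular, $v_*$ is continuous on the regular set.

The projection of $v_*$ on the plane $\sum u_i=0$ equals $w(S)$ plus the projection of $\zeta$. For fixed $\beta(S)$, this function of $w(S)$ has, locally on the regular set, a Lipschitz inverse. The preimage of a planar set of measure zero thus has measure zero. Fubini's theorem and the invariance of $d^2\beta\,d^2w$ complete the proof.
\end{proof}

Choosing the smallest admissible $k_0$ for each datum, we obtain a measurable function $v_*(D)$, defined almost everywhere, whose direction has the property stated in Lemma \ref{l4}.

\section{The $\omega\to\infty$ limit at the singularity}

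We return to the BD solutions, for which $\ve>0$. Once all the $y_i$ are small compared with a power of $\ve$, the entire remaining evolution is described by the map $F$.

\begin{lemma}\label{l5}
Let $\omega$ be large. Suppose that the BD solution has $Y\le\ve^6$ at some time $\bar\sigma\ge(\ln(1/\ve))^{3/2}$. Then $v$ tends to a limit $v_\infty$ with $Q(v_\infty)=\ve^2$ and $[v_\infty]\in\Delta$. Moreover
\[
\dist\big([v_\infty],F(v(\bar\sigma))\big)\le C\ve^{3/2}\;.
\]
\end{lemma}

\begin{proof}
Let $\mu=\max_{i\ne j}y_iy_j$, so that $|V-Y^2|\le8\mu$. By (\ref{eps}), $\Pi^2\ge\ve^2/2$ for $\sigma\ge\bar\sigma$. As long as $\mu\le2\ve^{12}$, the constraint gives $Q(v)\ge\ve^2/4$, and (\ref{pair}) gives
\[
\frac{d(x_i+x_j)}{d\sigma}\ge\frac{Q(v)}{h^2}\ge c\ve^2\;.
\]
So $\mu$ decreases. Together with (\ref{eps}), this yields for all $\sigma\ge\bar\sigma$
\be\label{mu}
\mu,\;U\le\ve^{12}e^{-c\ve^2(\sigma-\bar\sigma)}\;,\qquad c\ve\le h\le C\;,\qquad Y\le C\;.
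\ee

Since $Y^2\le-h'+8\mu$, the integral $\int Y^2d\tau$ is finite. Since $|v'|\le C(Y^2+U)$, the velocity $v$ converges. The function $\ln Y$ is Lipschitz in $\sigma$, so $Y\to0$ and $Q(v_\infty)=\ve^2$. The $x_i$ are bounded below and $\tau\to\infty$, so no component of $v_\infty$ is negative.

To locate $v_\infty$, define a vector $u^{(i)}$ for each $i$ by
\[
u^{(i)}_i=\sqrt{v_i^2+y_i^2}\;,\qquad u^{(i)}_i+u^{(i)}_j=v_i+v_j\quad(j\ne i)\;.
\]
It satisfies $Q(u^{(i)})=Q(v)-y_i^2$, and it lies within $Cy_i$ of either $v$ or $r_iv$.

Let $i_n$ be the index of the largest $y_i$ at time $\bar\sigma+n$, and put $\delta_n=\ve^6e^{-c\ve^2n/2}$. On the interval $[\bar\sigma+n,\bar\sigma+n+1]$ the other two $y_j$ are $O(\delta_n)$, by (\ref{mu}) and (\ref{apriori}). For $i=i_n$ the right hand sides of (\ref{taub}) are therefore $O(\delta_n^2)$. The interval has $\tau$-length $O(1/\ve)$, so $u^{(i_n)}$ changes by $O(\delta_n\ve^{-1/2})$ across it.

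If $i_{n+1}\ne i_n$, then both $y_{i_n}$ and $y_{i_{n+1}}$ are $O(\delta_n)$ at the end of the interval. At that time each of $u^{(i_n)}$ and $u^{(i_{n+1})}$ is within $O(\delta_n)$ of $v$ or of a single reflection of $v$.

All these vectors are bounded and future timelike, with $Q\ge\ve^2/4$. For two such vectors, Eq.~(\ref{cosh}) gives $\dist([u],[\tilde u])\le C|u-\tilde u|/\ve^2$. The map $F$ is $W$-invariant and does not increase distances. Hence the points $F(u^{(i_n)}(\bar\sigma+n))$ travel a total distance of at most
\[
C\ve^{-5/2}\sum_n\delta_n\le C\ve^{3/2}\;.
\]
The first of these points is within $C\ve^4$ of $F(v(\bar\sigma))$. Since $Y\to0$, they converge to $F(v_\infty)=[v_\infty]$.
\end{proof}

\begin{theorem}\label{t1}
In both cases (A) and (B), the following holds for almost every Einstein datum $D$. For large $\omega$, the volume $a_1a_2a_3$ of the BD solution tends to zero at a finite time in the past, and the limits
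\[
p_i(\omega)=\lim\frac{H_i}\Theta\;,\qquad \Omega_*(\omega)=\lim\Omega
\]
exist there. Let $\Gamma$ be the billiard trajectory (\ref{Gamma}) defined by the vector $v_*$ of the Einstein solution, and let $s_0=-\ln c_D$. Then, as $\omega\to\infty$,
\be\label{thm}
p(\omega)=\Gamma(m\ln\omega+s_0)+o(1)\;,\qquad \Omega_*(\omega)=3\,Q(p(\omega))+o(1)\;.
\ee
\end{theorem}

\begin{proof}
By Lemma \ref{l2} we may assume that the Einstein solution is regular from $k_0$. We mark the BD solution with a tilde. At the fixed time $S$ the two solutions differ by $O(\ve^2)$, and $|f|\le C\ve^2$. Choose
\[
k=\big\lceil(\ln(1/\ve))^{3/7}\big\rceil\;.
\]
Since $\frac37\cdot\frac{11}5<1<\frac37\cdot\frac52$, both $E(\sigma_k)$ and $4^k$ are $\ve^{-o(1)}$, while $e^{-k^{5/2}}$ is smaller than every power of $\ve$. Lemma \ref{l3}, with $d=C\ve^2$, gives
\be\label{close}
|\tilde x-x|+|\tilde v-v|\le\ve^{2-o(1)}\qquad\mbox{at }\sigma=\sigma_k\;.
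\ee
By (R2), $\tilde Y(\sigma_k)\le\ve^6$. Also $\sigma_k\ge(\ln(1/\ve))^{12/7}$. Thus Lemma \ref{l5} applies with $\bar\sigma=\sigma_k$.

Compare the two future timelike vectors
\[
\tilde u=\tilde v(\sigma_k)\;,\qquad u=W_k(v_*+\ve^2v_-)\;.
\]
We have $Q(u)=\ve^2$. The constraint and (\ref{eps}) give $Q(\tilde u)=\ve^2(1+o(1))$. By (\ref{tail}) and (\ref{close}), $|u-\tilde u|\le\ve^{2-o(1)}$, so that $Q(u-\tilde u)=o(\ve^2)$. Equation (\ref{cosh}) shows that $\dist([u],[\tilde u])\to0$. But $F(u)=\Gamma(\ln(1/\ve))$, and $\ln(1/\ve)=m\ln\omega+s_0+o(1)$. Lemma \ref{l5} now gives
\be
\dist\big([v_\infty],\Gamma(m\ln\omega+s_0)\big)\longrightarrow0\;.
\ee

It remains to return to the original frame. We drop the tildes and put $\chi=\ln\phi$, so that $\chi'=\Pi/\sqrt{2\omega+3}=O(h/\sqrt\omega)$. Then
\[
\frac{H_i}\Theta=\frac{v_i+\chi'}{h+3\chi'}\;,\qquad \Omega=\frac{6\omega\chi'^2}{(h+3\chi')^2}\;.
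\]
Both quantities converge as $\sigma\to\infty$. Since $Q(v_\infty)=\ve^2$, the limits are $p=[v_\infty]+O(\omega^{-1/2})$ and $\Omega_*=3Q([v_\infty])+O(\omega^{-1/2})$. Finally, $a_1a_2a_3=e^{-(\sigma+3\chi)/2}$ tends to zero, and $|dt|=e^{-(\sigma+\chi)/2}d\sigma/h$ is integrable by (\ref{mu}).
\end{proof}

\section{Asymptotic distribution of the BD scalar}

Near the singularity $\phi=(a_1a_2a_3)^{q+o(1)}$, where $q=\lim\dot\phi/(\phi\Theta)$. By the definition of $\Omega$,
\be\label{q}
|q|=\sqrt{\frac{2\,\Omega_*(\omega)}{3}}\;\frac1{\sqrt\omega}\;.
\ee
The coefficient of the anomalous power $\omega^{-1/2}$ is thus fixed by $\Omega_*$, whose distribution we now find.

The radial coordinate $\varrho$ of the Klein disc satisfies $1-\varrho^2=3Q(p)$. The hyperbolic area element is $(1-\varrho^2)^{-3/2}\varrho\,d\varrho\,d\vartheta$, and $\varrho\,d\varrho\,d\vartheta=\frac{3\sqrt3}2dp_1dp_2$. The measure $\mathsf P$ of Eq.~(\ref{law}) is therefore the hyperbolic area on $\Delta$ divided by $\pi$.

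We use one external result: the geodesic flow of a complete hyperbolic surface of finite area is mixing, and hence ergodic, for the normalized Liouville measure \cite{Hedlund,BM}. We apply it to the surface made of two copies of $\Delta$, which is the quotient of the hyperbolic plane by the even elements of $W$. The use of mixing below follows the standard argument for the equidistribution of large circles \cite{EM}.

\begin{theorem}\label{t2}
The following statements hold in both cases (A) and (B).
\begin{itemize}
\item[(i)] For almost every $D$, every bounded continuous function $\Phi$ and every sufficiently large $\omega_0$,
\[
\lim_{\omega_1\to\infty}\frac1{\ln\omega_1}\int_{\omega_0}^{\omega_1}\Phi(p(\omega))\,\frac{d\omega}\omega=\int_\Delta\Phi\,d\mathsf P\;.
\]
The limit points of $p(\omega)$ fill the closed triangle, and those of $\Omega_*(\omega)$ fill the interval $[0,1]$.
\item[(ii)] If $D$ is drawn from any probability density on ${\cal D}$, then $p(\omega)$ converges in distribution to $\mathsf P$ as $\omega\to\infty$.
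\item[(iii)] In both senses, the limiting distribution of $\Omega_*$ has the density
\be\label{dens}
z^{-3/2}\times\begin{cases}1-\dfrac3\pi\arccos\dfrac1{2\sqrt{1-z}}\;,&0<z<3/4\;,\\[3mm] 1\;,&3/4\le z\le1\;,\end{cases}
\ee
and its mean is exactly $1/2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{t1} we may replace $p(\omega)$ by $\Gamma(m\ln\omega+s_0)$ and take $\Phi$ continuous on the closed triangle. Then $\Phi\circ F$ is bounded and uniformly continuous for the hyperbolic metric.

(i) Apply Birkhoff's theorem to a countable dense set of functions $\Phi$. It shows that, for almost every geodesic, the time average of every $\Phi\circ F$ equals $\int\Phi\,d\mathsf P$. Two geodesics with the same forward endpoint approach each other after a shift of time, so this property depends only on that endpoint. It therefore holds for almost every endpoint. By Lemma \ref{l4} it holds for the endpoint $[v_*(D)]$ for almost every $D$. The substitution $s=m\ln\omega+s_0$ gives the stated average. The assertions on limit points follow because $\mathsf P$ has full support and $3Q$ maps the closed triangle onto $[0,1]$.

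(ii) By Lemma \ref{l4}, the random endpoint $[v_*]$ has an absolutely continuous distribution. Choose the direction of $v_-$ independently and uniformly on the circle. This changes $\Gamma(s)$ by $o(1)$ almost surely. Also add to $s_0$ an independent random number, uniform in $[0,\delta]$. This moves the point by at most $\delta$.

A unit tangent vector is described by the two endpoints of its geodesic and by its position along that geodesic. For the tangent vector of the modified geodesic at the shifted time $s_0$, the forward endpoint has a density. Conditionally on $D$, the other two coordinates have a joint density. The distribution of this vector is therefore absolutely continuous with respect to Liouville measure. By mixing, the expectation of $\Phi\circ F$ after a further time $m\ln\omega$ tends to $\int\Phi\,d\mathsf P$. Letting $\delta\to0$ and using uniform continuity proves (ii).

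(iii) By (\ref{thm}) we need the distribution of $z=1-\varrho^2$ under $\mathsf P$. The sides of $\Delta$ are chords at distance $1/2$ from the center. The circle of radius $\varrho$ therefore meets $\Delta$ in a total angle $2\pi$ if $\varrho\le1/2$, and $2\pi-6\arccos(1/(2\varrho))$ otherwise. This gives (\ref{dens}).

The mean is $\pi^{-1}\int_\Delta(1-\varrho^2)^{-1/2}\varrho\,d\varrho\,d\vartheta$. The integral is the area of the part of the unit hemisphere that lies above $\Delta$. Each side of the triangle cuts off half of a spherical cap of height $1/2$, and this piece has area $\pi/2$. The mean is thus $(2\pi-3\pi/2)/\pi=1/2$.
\end{proof}

\section{Discussion and conclusions}

For the solutions studied here, the limit $\omega\to\infty$ cannot be exchanged with the approach to the singularity. If $\omega\to\infty$ is taken first, one obtains GR and $\Omega=0$. In the opposite order, {\em for almost every datum there is no limit, and every Kasner state with non-negative exponents is approached along some sequence $\omega\to\infty$.} For random data, Eqs.~(\ref{q}) and (\ref{dens}) show that the exponent of $\phi$ is of exact order $\omega^{-1/2}$ in probability. This is so however large the power $\alpha$ with which the scalar was initially suppressed.

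The trace $T$ has a different role from the one assigned to it in Refs.~\cite{BS,Faraoni}. When $T=0$, the parameter $\omega$ drops out of Eqs.~(\ref{eom}) and (\ref{con}), which reflects the conformal symmetry of Ref.~\cite{Faraoni}. The scalar momentum $\Pi$ is then conserved, and GR can be kept exactly by setting it to zero. When $T\ne0$ the symmetry is broken and matter generates $\Pi$, even from the data of GR. In either case, reducing $\ve$ only increases the hyperbolic distance $\ln(1/\ve)$ that is folded into the triangle. It does not reduce the typical final value of $\Omega$.

The results have definite limits. They concern diagonal homogeneous cosmologies with a comoving fluid, and we have proved nothing about inhomogeneous singularities. They exclude a set of data of measure zero. They are statements about the classical equations, and for realistic parameters the final Kasner state may lie beyond the Planck scale. They do not affect Solar System bounds on $\omega$, and on compact time intervals our solutions do converge to GR. It remains open whether the law (\ref{law}) holds along typical worldlines of an inhomogeneous spacetime.

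\end{document}
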